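# Box packings and the growth of Baxter $d$-permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxter permutations encode the mosaic floorplans of a rectangle. Bonichon, Muller and Tanasa showed that floorplans of dimension $2^{d-1}$ encode only a part of the Baxter $d$-permutations of Bonichon and Morel. We find the missing objects: in every dimension, Baxter $d$-permutations are in bijection with the packings of boxes, empty space allowed, that can be peeled from the canonical corners. We also construct a generating tree for all Baxter $d$-permutations. Finally, we determine their growth rate up to a factor polynomial in $d$. It is $2^{d+O(\log d)}$, whereas counting each coordinate separately only gives the bound $8^{d-1}$.

## 1. Introduction

A *mosaic floorplan* divides a rectangle into smaller rectangles along segments that never cross. Deleting the rectangles one at a time from a corner orders them. Comparing the orders given by two adjacent corners yields a bijection with Baxter permutations [ABP06].

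A *$d$-permutation* is a finite set with $d$ linear orders. Asinowski and Mansour [AM10] matched separable $d$-permutations with guillotine partitions of dimension $2^{d-1}$, and asked for the corresponding analogue of Baxter permutations. Bonichon and Morel [BM22] defined *Baxter $d$-permutations* and characterised them by forbidden patterns, leaving open a bijection with arrangements of boxes. Bonichon, Muller and Tanasa [BMT26] then extended the floorplan bijection to dimension $2^{d-1}$, but its image is a proper subclass. For $d=3$ the subclass is counted by $1,4,28,244,2392,\dots$ and the full class by $1,4,28,260,2872,\dots$

To our knowledge, the full class had no geometric model. The available bounds on its growth rate $\mu_d$ were also exponentially far apart. Separable $d$-permutations give a lower bound of about $2^{d+1}$, and taking $d-1$ arbitrary Baxter permutations gives the upper bound $8^{d-1}$.

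This paper has two main results.

The first is a bijection for the full class (Theorem 4.2). We keep the block deletion and the canonical corners of [BMT26], but we no longer ask the blocks to fill the bounding box. The packings that can still be peeled correspond exactly to Baxter $d$-permutations.

| Objects of dimension $2^{d-1}$ | $d$-permutations | Reference |
|---|---|---|
| Guillotine partitions | Separable | [AM10] |
| Floorplans | Baxter, avoiding $\mathrm{Sym}((312,213))$ | [BMT26] |
| Peelable packings | All Baxter | Theorem 4.2 |

The second result concerns enumeration (Theorem 5.2). For every $d\ge2$,
$$2^{d+1}-3\;\le\;\mu_d\;\le\;\min\big(2^{2d-1},\ d^{27}\,2^d\big).$$
An ordinary Baxter permutation carries three bits per point. In high dimension, each coordinate therefore carries asymptotically only one. We also show that for $d\ge 3$ floorplans account for an exponentially small proportion of Baxter $d$-permutations (Corollary 5.3).

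Both results rest on a $d$-dimensional version of the complete Baxter permutations of [BJ63, CGHK78]. It also provides a generating tree (Theorem 3.5) and an extremal characterisation (Proposition 3.3).

## 2. Preliminaries and definitions

Throughout, $d\ge2$ and logarithms are in base $2$.

### 2.1 Baxter $d$-permutations

A *$d$-permutation of size $n$* is a set of $n$ points with linear orders $<_0,\dots,<_{d-1}$, up to isomorphism. We draw it in $\mathbb R^d$, with ranks as coordinates. A *projection* keeps only some of the orders.

For distinct points $a,b$, the vector $\mathrm{dir}(a,b)\in\{+,-\}^d$ has $i$-th entry $+$ when $a<_ib$. Such a vector is *positive* if its entry of index $0$ is $+$. The *box* of $a$ and $b$ is the open box with these opposite corners, and its *direction* is $\pm\mathrm{dir}(a,b)$.

An *$i$-slice* is the box of two points that are consecutive in $<_i$. Its *gap* is its projection on axis $i$.

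**Definition 2.1** ([BM22]). A $d$-permutation is *well-sliced* if every slice meets exactly one $i$-slice for each $i$, and slices that meet have the same direction. It is *Baxter* if it and all its projections are well-sliced. We write $B_n^d$ for the set of Baxter $d$-permutations of size $n$.

A *rainbow triple* consists of three points, each lying between the other two in some order. These triples are the occurrences of the patterns $\mathrm{Sym}((312,213))$.

### 2.2 Peelable packings

Let $U$ be the set of the $2^{d-1}$ positive vectors. We use $U$ to index the axes of the *bounding box* $[0,1]^U$.

Consider finitely many full-dimensional axis-parallel boxes, called *blocks*, with disjoint interiors in the bounding box. A *border of axis $u$* is a nonempty union of all the facets of blocks lying in a hyperplane $X_u=t$, with $0<t<1$. The blocks form a *packing* if every border contains both an upper facet and a lower facet. In particular, a packing with one block fills the bounding box.

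Block $A$ is a *lower neighbour* of $B$ on axis $u$ if the upper facet of $A$ and the lower facet of $B$ lie in the same border of axis $u$. Let $\prec_u$ be the transitive closure of this relation. Two packings are *weakly equivalent* if a bijection between their blocks preserves every $\prec_u$.

For $0\le i<d$ and $\varepsilon\in\{+,-\}$, the *canonical corner* $q_i^\varepsilon$ has coordinate $0$ on axis $u$ if $u_i=\varepsilon$, and coordinate $1$ otherwise. These are the canonical corners of [BMT26] together with their opposites.

Let a block $B$ contain a corner $q$ of the bounding box. Suppose that a facet of $B$ lies in a border $f$, and that no other block has a facet in $f$ on the same side. Remove $B$, and stretch the blocks that have a facet in $f$ until this facet reaches the boundary on the side of $q$. If the result is a packing, we say that it is obtained by a *block deletion at $q$*.

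**Definition 2.2.** A packing is *peelable* if it has one block, or if at each of the $2d$ canonical corners some block deletion produces a peelable packing.

The $2^{d-1}$-floorplans of [BMT26] admit a block deletion at every corner, and the result is again a floorplan. They are therefore peelable.

**Example 2.3.** The *tripod* is the $3$-permutation with orders $AOBC$, $BOCA$ and $COAB$. Its only rainbow triple is $\{A,B,C\}$, so no floorplan encodes it.

Put $L=[0,\frac12]$, $H=[\frac12,1]$ and $I=[0,1]$. On the axes $(+,-,-)$, $(+,-,+)$ and $(+,+,-)$, take
$$A=L\times L\times I,\quad O=H\times L\times L,\quad B=I\times H\times L,\quad C=H\times I\times H,$$
and let all four blocks span the fourth axis. This is a peelable packing of the tripod. Its three borders are L-shaped, and the region $L\times H\times H$ is empty.

### 2.3 Completions

**Definition 2.4.** A *completion* is a finite set $\Omega$ of *rooms* and *walls*, with linear orders $<_0,\dots,<_{d-1}$, such that:

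- **(C1)** In each order, rooms and walls alternate, starting and ending with a room.
- **(C2)** If a room $a$ and a wall $e$ are consecutive in $<_i$, then every element strictly between them in any $<_j$ lies, in $<_i$, on the same side of $e$ as $a$.

We call $\Omega$ a completion of the $d$-permutation formed by its rooms.

For $d=2$ these are the complete Baxter permutations. Forgetting some orders of a completion gives a completion. We say *$i$-neighbour*, *$i$-between* and *$i$-side* when referring to $<_i$.

**Lemma 2.5.** Each wall $e$ has a positive vector $s(e)$ such that $\mathrm{dir}(e,c)=\pm s(e)$ for every neighbour $c$ of $e$ in every order. We call $\pm s(e)$ the *direction* of $e$.

*Proof.* Let $a,b$ be the $0$-neighbours of $e$. If they were on the same $j$-side of $e$, one would be $j$-between the other and $e$, against (C2). So $\mathrm{dir}(e,a)=-\mathrm{dir}(e,b)$.

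Let $c$ be a $j$-neighbour of $e$, say on the $j$-side of $a$. Either $c=a$ or $c$ is $j$-between $a$ and $e$, so $c$ is on the $0$-side of $a$. Suppose that $c$ is on the $k$-side of $b$ for some $k$. If $c$ is $k$-between $e$ and $b$, then (C2) puts $c$ on the $0$-side of $b$. If $b$ is $k$-between $e$ and $c$, then (C2) puts $b$ on the $j$-side of $c$. Both are false, so $\mathrm{dir}(e,c)=\mathrm{dir}(e,a)$. ∎

## 3. A generating tree of Baxter $d$-permutations

### 3.1 Deleting a room

**Lemma 3.1.** In a completion with at least two rooms, let $p$ be first or last in $<_i$, and let $e$ be its $i$-neighbour. Then $e$ and $p$ are consecutive in every order. Deleting both leaves a completion, in which the other walls keep their directions.

*Proof.* No element other than $p$ lies on the $i$-side of $e$ that contains $p$. So (C2) gives the first claim, and (C1) survives the deletion.

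A new consecutive pair $a,f$ in $<_j$ comes from a sequence $a,e,p,f$, which we may take to be increasing. A remaining element $k$-between $a$ and $f$ is $k$-between $a$ and $e$, or $k$-between $p$ and $f$. In both cases (C2) places it below $f$ in $<_j$. Thus (C2) survives.

Finally, (C2) shows that $f$ is never $k$-between $a$ and $e$. Hence $\mathrm{dir}(f,a)=\mathrm{dir}(f,p)$, and $f$ keeps its direction. ∎

By iteration, deleting everything on one side of a room in one order leaves a completion.

For $u\in\{+,-\}^d$, define the *orthant* $O_u(a)=\{v\in\Omega:\mathrm{dir}(a,v)=u\}$.

**Lemma 3.2.** If $a$ is a room and $O_u(a)$ is nonempty, then $O_u(a)$ contains a wall $g_u(a)$ of direction $\pm u$ that is, in every order, the element of $O_u(a)$ closest to $a$.

*Proof.* Truncate at $a$ in each order in turn, keeping the side $u_i$ in $<_i$. What remains is the completion $\{a\}\cup O_u(a)$, in which $a$ is extreme in all orders. Apply Lemmas 3.1 and 2.5. ∎

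### 3.2 Characterisations of Baxter $d$-permutations

A *directed point* is a point of $\mathbb R^d$ together with a direction $\pm u$. It *pierces* the boxes that contain it and have this direction. The $n-1$ slices of one type are disjoint, so piercing all the boxes of a $d$-permutation of size $n$ requires at least $n-1$ directed points.

**Proposition 3.3.** For a $d$-permutation $\pi$ of size $n$, the following are equivalent:

1. $\pi$ is Baxter;
2. $\pi$ has a completion;
3. all boxes of $\pi$ can be pierced by $n-1$ directed points.

When it exists, the completion is unique.

*Proof.* We draw a wall at the midpoints of the $d$ gaps that it occupies.

*(2) ⇒ (3).* If $\mathrm{dir}(a,b)=u$, the wall $g_u(a)$ pierces the box of $a$ and $b$.

*(3) ⇒ (2).* For each $i$, the $n-1$ gaps are disjoint. So every $i$-slice is pierced by exactly one of the points, and every point pierces exactly one $i$-slice. Taking the points as walls gives (C1).

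Let $p$ be extreme in $<_i$, with $i$-neighbour $e$. The corners of the $j$-slice pierced by $e$ lie on opposite $i$-sides of $e$, so one of them is $p$. Thus $e$ and $p$ are consecutive in every order. Moreover $e$ lies in no box of two other rooms, so deleting $e$ and $p$ preserves condition (3).

Now let a room $a$ and a wall $e$ be consecutive in $<_i$, say $a<_ie$. Repeat the deletion until $a$ is first in $<_i$. Then $a$ and $e$ are consecutive in every order. Every element that separated them has been deleted, so it was below $a$ in $<_i$. This is (C2).

*(2) ⇒ (1).* Projections of completions are completions, so it suffices to show that $\pi$ is well-sliced. Let $S_i(e)$ be the slice of the $i$-neighbours $a,b$ of a wall $e$. By Lemma 2.5, the slices $S_i(e)$ for $0\le i<d$ all contain $e$ and have its direction.

Suppose that $S_i(e)$ meets $S_j(f)$, with $f\ne e$ and $j\neq i$. Then $f$ is $j$-between $a$ and $b$, say between $a$ and $e$. By (C2), both $j$-neighbours of $f$ lie on the $i$-side of $e$ that contains $a$. So $S_j(f)$ misses $S_i(e)$, a contradiction. This also proves uniqueness, since the walls can be read from the intersections of the slices.

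*(1) ⇒ (2).* Let $S$ be an $i$-slice with corners $a,b$, and let $T$ be the $j$-slice meeting it, where $j\ne i$. Walk from $a$ to $b$ through the points in the order $<_j$. Each step across the gap of $S$ is a $j$-slice that meets $S$ in the projection on $(i,j)$. This projection is well-sliced, so $T$ is the only such step. Therefore:

(†) The points $j$-between $a$ and the gap of $T$ lie on the same side of the gap of $S$ as $a$. The same holds for $b$.

For each $0$-slice $S_0$, let $S_j$ be the $j$-slice meeting it. Create a wall $e$ whose $j$-th coordinate is the midpoint of the gap of $S_j$. Every slice is used exactly once, so (C1) holds. Also $e\in S_0$.

We claim that $e\in S_j$ for every $j$. Only the coordinates $k\notin\{0,j\}$ need checking. Reverse axes so that the common direction is $(+,\dots,+)$. Let $b$ be the upper corner of $S_0$, and let $c$ be the lower corner of $S_j$. Since the slices meet, $c_0<e_0$ and $c_k<b_k$. If $c_k>e_k$, then (†) for $S_0$ and $S_k$ gives $c_0>e_0$, which is false. So $c_k<e_k$, and the upper corner of $S_j$ is treated in the same way.

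Hence $S_i$ meets $S_j$ for all $i,j$, and (†) gives (C2) when the intermediate element is a room. An intermediate wall lies in its own $j$-slice. It is therefore $i$-between its two $j$-neighbours, which are both on the required side. ∎

### 3.3 The children of a Baxter $d$-permutation

Define the *parent* of a completion by deleting its last room and its last wall in $<_0$. By Lemma 3.1 and Proposition 3.3, this organises all Baxter $d$-permutations into a tree.

Every child of $\Omega$ arises, in exactly one way, from the following insertion. Choose a positive vector $s$ and rooms $a_0,\dots,a_{d-1}$, where $a_0$ is last in $<_0$. In each order $<_j$, insert a wall $e$ and then a room $p$ immediately beyond $a_j$. Here *beyond* means above if $s_j=+$ and below if $s_j=-$.

For $i\ne j$, let $Q_{ij}(w)$ be the set of elements of the parent $\Omega$ that are beyond $w$ in both $<_i$ and $<_j$.

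**Lemma 3.4.** If the insertion gives a completion, then $Q_{ij}(a_i)=Q_{ij}(p)=Q_{ij}(a_j)$.

*Proof.* Reverse orders so that $s=(+,\dots,+)$. By Lemma 2.5, $a_i$ is below $e$ in every order, so $Q_{ij}(p)\subseteq Q_{ij}(a_i)$.

Conversely, an element $v\in Q_{ij}(a_i)$ satisfies $v>_ip$. By (C2) it is not $j$-between $a_i$ and $e$, so $v>_jp$. The argument for $a_j$ is symmetric. ∎

**Theorem 3.5.** The insertion gives a completion if and only if, for all $i\ne j$, the room $a_j$ is not beyond $a_i$ in $<_i$, and $Q_{ij}(a_i)=Q_{ij}(a_j)$.

*Proof.* Necessity follows from Lemmas 2.5 and 3.4. For sufficiency, take $s=(+,\dots,+)$. Condition (C1) is clear, and the equality of the two sets implies
$$a_i<_jw\le_ja_j\ \Longrightarrow\ w<_ia_i\qquad(w\in\Omega).\tag{3.1}$$
This is (C2) for the pair $a_i,e$. Nothing lies between $e$ and $p$.

Let $f$ be the former $i$-successor of $a_i$, if there is one, and consider the pair $p,f$. If $f>_ja_i$, then $f\in Q_{ij}(a_j)$, so the elements $j$-between $p$ and $f$ were $j$-between $a_i$ and $f$. If $f<_ja_i$, each old element $j$-between $f$ and $p$ was $j$-between $f$ and $a_i$, or equals $a_i$, or is covered by (3.1). In both cases (C2) holds.

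It remains to consider an old room $b$ and an old wall $g$, still consecutive in $<_i$, with $e$ and $p$ now $j$-between them. Then $a_j$ equals $b$ or is $j$-between $b$ and $g$. So $a_j$ is on the $i$-side of $g$ that contains $b$.

If $b>_ig$, then $e>_ia_i\ge_ia_j>_ig$, as required. If $b<_ig$, we need $a_i<_ig$. Otherwise $a_j\le_ib<_ig<_ia_i$, and (3.1) with $i,j$ exchanged gives $b,g\le_ja_j$. Then $e$ is not $j$-between $b$ and $g$, a contradiction. ∎

For $d=2$, this is the classical insertion rule for Baxter permutations [CGHK78].

## 4. Bijection between peelable packings and Baxter $d$-permutations

### 4.1 Definition of the bijection and main theorem

Repeated block deletions at one corner order the blocks of a peelable packing. The next lemma shows that this *peeling order* is well defined. Its proof adapts the corner-deletion argument of [ABP06, BMT26].

**Lemma 4.1.** Let $P$ be a peelable packing with $n$ blocks.

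1. $P$ has exactly $n-1$ borders.
2. Any two blocks are comparable for exactly one relation $\prec_u$.
3. If $A\prec_uB$, then in any peeling from $q_i^+$, the block $A$ is deleted before $B$ if and only if $u_i=+$.

*Proof.* A deletion removes the border $f$ and creates no border. Any other border contains a facet of a surviving block, and this facet stays in its hyperplane. This proves (1).

The deleted block contains a corner, so it is minimal or maximal for every $\prec_u$. It was also the only block on its side of $f$. Hence a deletion does not change the relations among the other blocks.

For (2), fix two blocks $A,B$. Delete other blocks until every canonical corner belongs to $A$ or $B$. Neither block contains two opposite corners. After exchanging their names if necessary, there is thus a positive $u$ such that $A$ contains all the $q_i^{u_i}$ and $B$ contains their opposites.

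On any axis $v\ne u$, the corners $q_i^{u_i}$ take both values $0$ and $1$. So $A$ and $B$ span this axis, and they are incomparable for $\prec_v$. On axis $u$, the block $A$ is a slab at the bottom of the bounding box. Every other block has its lower facet in a border, and so has a lower neighbour. Following lower neighbours from $B$ must end at $A$, which gives $A\prec_uB$.

For (3), the block containing $q_i^+$ is minimal for $\prec_u$ when $u_i=+$, and maximal when $u_i=-$. ∎

Let $\phi(P)$ be the $d$-permutation whose points are the blocks, and whose $i$-th order is the peeling order from $q_i^+$.

**Theorem 4.2.** The map $\phi$ is a bijection from the weak equivalence classes of peelable packings of dimension $2^{d-1}$ with $n$ blocks onto $B_n^d$.

On floorplans, $\phi$ is the map of [BMT26]. The theorem of that paper says that the image of the floorplans consists of the Baxter $d$-permutations with no rainbow triple. Empty space is thus unavoidable for a packing of the tripod.

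### 4.2 Proof of the bijection

*Injectivity.* By Lemma 4.1, for every positive $u$,
$$A\prec_uB\iff\mathrm{dir}(A,B)=u\ \text{ in }\phi(P).$$
So the class of $P$ and the $d$-permutation $\phi(P)$ determine each other.

*The image is Baxter.* Take a border of axis $u$. Whenever $A$ has its upper facet in it and $B$ has its lower facet in it, we have $\mathrm{dir}(A,B)=u$. In each order, the blocks on one side of the border therefore all precede those on the other side. So a single directed point pierces the boxes of all these pairs.

If $A\prec_uB$, let $A'$ follow $A$ in a chain of neighbours leading to $B$. The box of $A,A'$ is contained in the box of $A,B$ and has the same direction. Hence the $n-1$ points given by the borders pierce every box, and Proposition 3.3 applies.

*Surjectivity.* Let $\Omega$ be a completion. Give its walls positions $r(e)\in(0,1)$, increasing along $<_0$. To each room $a$ associate the block
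$$\prod_{u\in U}\big[\,r(g_{-u}(a)),\ r(g_u(a))\,\big].\tag{4.1}$$
An undefined lower end is replaced by $0$, and an undefined upper end by $1$. For $d=2$ this is the drawing of a floorplan as a diagonal rectangulation [LR12].

The intervals are nondegenerate because $g_{-u}(a)<_0a<_0g_u(a)$. If $\mathrm{dir}(a,b)=u$ is positive, then $g_{-u}(b)$ lies in $O_u(a)$. So $g_u(a)\le_0g_{-u}(b)$, and the blocks of $a$ and $b$ have disjoint interiors.

A wall $e$ with $0$-neighbours $a<_0b$ satisfies $e=g_u(a)=g_{-u}(b)$, where $u=s(e)$. So the borders correspond to the walls, and each border has blocks on both sides. We have built a packing $P(\Omega)$.

Suppose that $\Omega$ has at least two rooms. Let $p$ be first in $<_i$, and let $e$ be its $i$-neighbour. Every orthant $O_v(p)$ with $v_i=-$ is empty, so the block of $p$ contains $q_i^+$. Put $w=\mathrm{dir}(e,p)$. Then $g_{-w}(p)=e$ and $O_w(e)=\{p\}$, so this block is alone on its side of the border of $e$.

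Now delete $e$ and $p$ from $\Omega$. If a remaining room $a$ had $g_v(a)=e$, then $v=w$ and $O_w(a)=\{e,p\}$, and this orthant becomes empty. All other walls $g_v(a)$ are unchanged. In (4.1), the facets in the border of $e$ thus move to the boundary, and nothing else changes. This is a block deletion at $q_i^+$, and it produces the packing of the smaller completion.

The last room of $<_i$ gives a deletion at $q_i^-$ in the same way. By induction, $P(\Omega)$ is peelable and its peeling orders are $<_0,\dots,<_{d-1}$. ∎

## 5. The growth rate

### 5.1 Statement and lower bound

To *substitute* a $d$-permutation into a point is to replace this point by a very small copy of it.

**Lemma 5.1.** Baxter $d$-permutations are closed under substitution.

*Proof.* Suppose that the sizes are $n$ and $k$. The $n-1$ piercing points of the outer permutation and the $k-1$ piercing points of the copy together pierce all boxes. The new size is $n+k-1$, so Proposition 3.3 applies. ∎

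Substituting into a $d$-permutation of size $2$ gives $|B^d_{n+k}|\ge|B_n^d|\,|B_k^d|$. By Fekete's lemma, the limit $\mu_d=\lim_n|B_n^d|^{1/n}$ exists.

**Theorem 5.2.** For all $d\ge2$ and $n\ge1$,
$$|B_n^d|\le\min\big(2^{2d-1},\ d^{27}2^d\big)^{\,n-1}.$$
Moreover $\mu_d\ge2^{d+1}-3$. In particular, $\log\mu_d=d+O(\log d)$.

The lower bound comes from separable $d$-permutations, which are Baxter by Lemma 5.1. Put $D=2^{d-1}$. Their generating function by size minus one satisfies $f=1+xf+(D-1)xf^2$ [AM10]. So their growth rate is
$$2D-1+2\sqrt{D(D-1)}>4D-3.$$
The upper bound is proved in Sections 5.2–5.4.

**Corollary 5.3.** For fixed $d\ge3$, the proportion of $B_n^d$ that is encoded by floorplans is exponentially small in $n$.

*Proof.* Let $F(x)$ count the Baxter $d$-permutations with no rainbow triple. Take one of them and substitute a tripod into any subset of its points, repeating one order of the tripod if $d>3$.

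The rainbow triples of the result are exactly the triples $\{A,B,C\}$ of the copies. Each copy is the interval from $A$ to $C$ in $<_0$, so the construction is injective. Hence $\sum_n|B_n^d|x^n$ dominates $F(x+x^4)$ coefficientwise. The radius of convergence of $F$ is then at least $\mu_d^{-1}+\mu_d^{-4}$, which exceeds $\mu_d^{-1}$. ∎

### 5.2 Encoding one order

Fix a completion $\Omega$ with $N=n-1$ walls. We regard $<_0$ as *time*, and call the other $m=d-1$ indices *colours*.

For a wall $e$, let $p(e)$ be the next room in time. Let $\Omega_e$ be the completion formed by the elements up to $p(e)$, and let $\Omega_e^-$ be its parent. The *sign* $s_y(e)$ tells on which $y$-side of $e$ the room $p(e)$ lies.

An earlier wall $g$ is *$y$-open at $e$* if all elements of $\Omega_e^-$ that are later than $g$ lie on the side $s_y(g)$ of $g$ in $<_y$.

Suppose that $s_y(e)=+$; the other case is symmetric. Among the $y$-open walls of sign $-$, later walls are lower in $<_y$. Examine them from latest to earliest. For each such $g$, ask the *question* $(g,e)$ of colour $y$:

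> Is $p(e)$ above $g$ in $<_y$?

Stop at the first answer *no*, or when the list is exhausted.

If $p(e)$ has a $y$-successor $f$ in $\Omega_e$, then (C2) with $j=0$ shows that $f$ is $y$-open with sign $-$. So $f$ is the wall at which the answer is *no*. If $p(e)$ has no successor, all answers are *yes*. Consequently, **the signs and the answers of colour $y$ determine $<_y$**.

We *charge* a question $(g,e)$ to $e$ if the answer is *no*, and to $g$ if it is *yes*. After a *yes*, the wall $g$ is never $y$-open again. So in each colour, a wall is charged at most one *no* and at most one *yes*.

The questions also satisfy a noncrossing property.

**(NC)** There are no questions $(g,e)$ and $(g',e')$ of one colour $y$ with $s_y(g)=s_y(g')$ and $g<_0g'<_0e<_0e'$.

Indeed, $g'$ would be $y$-open at $e$ and examined before $g$. The answer would be *yes*, so $g'$ would not be $y$-open at $e'$.

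### 5.3 Free questions

Let $K$ be a set of colours with $y\notin K$. A question $(g,e)$ of colour $y$ is *$K$-free* if there is an alternative order $<_{y'}$ on $\Omega$ such that:

- it forms a completion together with $<_0$ and the orders in $K$;
- it has the same signs as $<_y$, and the same answers to all previous questions;
- it gives the opposite answer to $(g,e)$.

Such an alternative agrees with $<_y$ on $\Omega_e^-$. A $K$-free question is also free for every subset of $K$. The answer to a question that is not $K$-free can be deduced from the orders in $K$, the signs of colour $y$ and the previous answers.

**Lemma 5.4.** If a question $(g,e)$ of colour $y$ is $\{z\}$-free, then $s_z(g)=s_z(e)$.

*Proof.* Suppose not. After reversing orders, $e$ has signs $(+,+)$ and $g$ has signs $(-,-)$ in the colours $(y,z)$. We apply Lemma 3.4 to the insertion of $e$.

Consider the completion in which the answer is *no*. There $p(e)$ is a $y$-neighbour of $g$ in $\Omega_e$, so Lemma 2.5 puts it below $g$ in both orders. Thus $g\in Q_{yz}(p(e))=Q_{yz}(a_z)$.

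The set $Q_{yz}(a_z)$ depends only on $<_z$ and on the restriction of $<_y$ to $\Omega_e^-$. So $g\in Q_{yz}(p(e))$ holds in the other completion too. There the answer is *yes*, a contradiction. ∎

The next lemma is the main step. It says that a wall cannot be charged a free *no* in one colour and a free *yes* in another.

**Lemma 5.5.** Let $y\ne z$. There is no wall $e$ for which both of the following hold:

- a question $(g,e)$ of colour $y$ has answer *no* and is $\{z\}$-free;
- a question $(e,h)$ of colour $z$ has answer *yes* and is $\{y\}$-free.

*Proof.* Suppose that both hold, and let $y'$ and $z'$ denote the alternative orders. Each of the pairs $(y,z)$, $(y,z')$ and $(y',z)$ forms a completion together with time.

Normalise the signs of $e$ to $(+,+)$. By Lemma 5.4, the signs of $g$ are $(-,+)$ and those of $h$ are $(+,-)$. In $\Omega_e$, the room $p(e)$ is a $y$-neighbour of $g$. By Lemma 2.5,
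$$e<_yg\quad\text{and}\quad g<_ze.$$

From now on we work in $\Omega_h$ and write $p=p(h)$. In each of the three completions, $Q(w)$ denotes the set of elements of $\Omega_h^-$ that are above $w$ in the first order and below $w$ in the second. Lemma 3.4 applies to these sets.

*Step 1: in $(y,z)$ we have $g\in Q(p)$.* In $(y,z')$ the answer to $(e,h)$ is *no*, so $p$ is the $z'$-successor of $e$. Lemma 2.5 gives $e<_yp$. Since $g<_{z'}e$, condition (C2) forbids $g$ from lying $y$-between $e$ and $p$. Hence $p<_yg$, and $g\in Q(p)$ in $(y,z')$.

By Lemma 3.4, $Q(p)=Q(a_y)$, where $a_y$ is the $y$-neighbour of $h$ other than $p$. This set is the same for $z$ and $z'$, because these orders agree on $\Omega_h^-$.

*Step 2: we have $p<_{y'}e$.* Let $b$ be the $z$-neighbour of $h$ other than $p$. In $z$ the answer to $(e,h)$ is *yes*, so $p<_zh<_zb<_ze$. As $e$ is $z$-open at $h$, the room $b$ is earlier than $e$.

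By Step 1 and Lemma 3.4, $g\in Q(b)$ in $(y,z)$. Both $g$ and $b$ belong to $\Omega_e^-$, where $y$ and $y'$ agree. So in $(y',z)$ we also have $g\in Q(b)=Q(p)$, and in particular $p<_{y'}g$. Finally $g<_{y'}e$, since in $y'$ the answer to $(g,e)$ is *yes*.

*Step 3: a contradiction in $(y',z)$.* Let $c$ be the $y'$-neighbour of $h$ other than $p$. Then $c<_{y'}h<_{y'}p<_{y'}e$. By (C2), every element between $c$ and $h$ in time is below $h$ in $y'$. The wall $e$ is not below $h$, so $c$ is later than $e$.

Since $e$ is $z$-open at $h$, it follows that $e<_zc$. Thus $e\in Q(c)=Q(p)$, which contradicts $p<_ze$. ∎

### 5.4 Proof of the upper bound

We reveal the colours in a random order and omit the answers that can be deduced. This device comes from the coding lemma of Paturi, Pudlák and Zane [PPZ99]; see also [Rad97].

Let $\rho$ be a uniformly random ordering of the colours. Call a question of colour $y$ *free* if it is $K$-free, where $K$ is the set of colours preceding $y$ in $\rho$. Let $c(w)$ be the expected number of free questions charged to a wall $w$. For a question $(g,e)$, put
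$$\Delta(g,e)=\{y:s_y(g)\ne s_y(e)\}.$$
This set contains the colour of the question.

**Lemma 5.6.** For every wall $w$,
$$c(w)\le m+1\qquad\text{and}\qquad c(w)\le\sum\frac1{|\Delta(g,e)|},$$
where the sum runs over the at most $2m$ questions charged to $w$.

*Proof.* Condition on the set $I$ of the first $k$ colours of $\rho$. Consider the questions charged to $w$ that have a colour $y\in I$ and are $(I\setminus\{y\})$-free. If they all have the same answer, there are at most $k$ of them. If both answers occur, Lemma 5.5 forces them all to have one colour, so there are two.

The $k$-th colour is uniform in $I$, so its expected contribution is at most $\max(k,2)/k$. Summing over $k$ gives $m+1$.

By Lemma 5.4, a question is free only if its colour comes first in $\rho$ among the colours of $\Delta(g,e)$. This gives the second bound. ∎

Suppose that the signs of every $\pi\in B_n^d$ are described by a sequence of choices, each made from a set determined by the previous choices. The *cost* of a choice is the logarithm of the size of that set. Let $\ell(\pi)$ be the total cost.

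For fixed $\rho$, appending the answers to the free questions describes $\pi$ completely. Let $L_\rho(\pi)$ be the resulting cost. Making all the choices uniformly at random shows that $\sum_\pi2^{-L_\rho(\pi)}\le1$, which is Kraft's inequality. Averaging over $\rho$ and using convexity gives $\sum_\pi2^{-\mathbb E L_\rho(\pi)}\le1$. Therefore
$$\log|B_n^d|\le\max_\pi\Big(\ell(\pi)+\sum_wc(w)\Big).\tag{5.1}$$

Listing all the signs costs $mN$. With Lemma 5.6, this yields $|B_n^d|\le2^{(2d-1)N}$. For $2\le d\le200$ we have $d-1\le27\log d$, so the theorem follows in that range.

Assume from now on that $m\ge200$. The idea is that a wall with many free questions has almost the same signs as another wall, so its own signs are cheap to describe.

Call two walls *close* if they form a question with $|\Delta|\le m/10$. Call them *very close* if moreover $|\Delta|\le20$. A *cluster* is a connected component of the graph of very close pairs. Choose a spanning tree of each cluster, and extend these trees to a spanning forest of the graph of close pairs. We describe the signs in three stages.

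1. **The forest.** Assign each edge $(g,e)$ to a *page* $(y,s_y(g))$, where $y$ is a colour in which it is a question. There are $2m$ pages. By (NC), the edges of one page do not cross, and no wall is both a left end and a right end on the same page. So parentheses determine the edges, as in [Jac89].

   List the walls in time order. For each wall, write its opening or closing parentheses, labelled by page, followed by a separator. After padding, this is a word of length $3N$ on $4m+1\le4d$ letters. One more bit per edge tells whether it is very close. The cost is at most $(7+3\log d)N$.

2. **The very close edges.** Give the set $\Delta$ of each such edge. There are at most $d^{20}$ possibilities, so the cost is at most $20N\log d$.

3. **The remaining signs.** Give the $m$ signs of the earliest wall of each tree, and the set $\Delta$ of each remaining edge. Such a set costs at most $m/2$, because
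$$\sum_{j\le m/10}\binom mj\le2^{H(1/10)\,m}\le2^{m/2},$$
where $H$ is the binary entropy function.

These data determine all the signs. Consider a tree $\Gamma$ of the forest, with $V$ walls and $k$ clusters. Its cost in stage 3 is at most $m+(k-1)m/2$. Adding its free questions gives at most
$$\frac m2+\sum_{\text{clusters }C\subseteq\Gamma}\Big(\frac m2+\sum_{w\in C}c(w)\Big).\tag{5.2}$$
We claim that (5.2) is at most $(m+20)V$.

If $V=1$, every question charged to the wall has $|\Delta|>m/10$. Lemma 5.6 gives $c(w)\le20$, and the claim holds.

Now let $V\ge2$, and consider a cluster of size $v$.

- Suppose that $v\le m/10$. A wall $w$ of the cluster is very close to at most $v-1$ walls. Each such pair forms at most $|\Delta|$ questions, so it contributes at most $1$ to the sum in Lemma 5.6. The other questions contribute at most $2m/20$ in total. Thus $c(w)\le m/5$, and the term of this cluster in (5.2) is at most $0.7\,mv$.
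- Suppose that $v>m/10$. Then $m/2<5v$. Since $c(w)\le m+1$, the term of this cluster is at most $(m+6)v$.

If all clusters of $\Gamma$ are of the first kind, (5.2) is at most $m/2+0.7\,mV\le mV$. Otherwise $V>m/10$, and (5.2) is at most $5V+(m+6)V$. This proves the claim.

Summing over the trees and adding stages 1 and 2, inequality (5.1) becomes
$$\log|B_n^d|\le(d+26+23\log d)\,N\le(d+27\log d)\,N.$$
The last step holds because $d>200$. This completes the proof of Theorem 5.2. ∎

## Concluding remarks

We have not obtained an exact formula for $|B_n^d|$, and the value of $\mu_3$ remains unknown. Theorem 5.2 gives $\mu_3\le32$, and its bound $2^{2d-1}$ is exact for $d=2$. We made no attempt to optimise the exponent $27$.

The natural next question is whether $\mu_d\sim2^{d+1}$, as for separable $d$-permutations. Our proof loses a polynomial factor because it cannot exclude large clusters in which nearly every wall is charged a free question in nearly every colour. One may also ask whether, for large $d$, uniform Baxter $d$-permutations converge to the Brownian separable $d$-permuton of [BL24].

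## References

[ABP06] E. Ackerman, G. Barequet and R. Y. Pinter. A bijection between permutations and floorplans, and its applications. *Discrete Appl. Math.* 154 (2006).

[AM10] A. Asinowski and T. Mansour. Separable $d$-permutations and guillotine partitions. *Ann. Comb.* 14 (2010).

[BJ63] G. Baxter and J. T. Joichi. On permutations induced by commuting functions, and an embedding question. *Math. Scand.* 13 (1963).

[BL24] J. Borga and A. Lin. High-dimensional permutons: theory and applications. arXiv:2412.19730.

[BM22] N. Bonichon and P.-J. Morel. Baxter $d$-permutations and other pattern-avoiding classes. *J. Integer Seq.* 25 (2022).

[BMT26] N. Bonichon, T. Muller and A. Tanasa. Higher dimensional floorplans and Baxter $d$-permutations. *Electron. J. Combin.* 33(3) (2026). arXiv:2504.01116.

[CGHK78] F. R. K. Chung, R. L. Graham, V. E. Hoggatt Jr. and M. Kleiman. The number of Baxter permutations. *J. Combin. Theory Ser. A* 24 (1978).

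[Jac89] G. Jacobson. Space-efficient static trees and graphs. *Proc. 30th FOCS* (1989).

[LR12] S. Law and N. Reading. The Hopf algebra of diagonal rectangulations. *J. Combin. Theory Ser. A* 119 (2012).

[PPZ99] R. Paturi, P. Pudlák and F. Zane. Satisfiability coding lemma. *Chicago J. Theoret. Comput. Sci.* (1999).

[Rad97] J. Radhakrishnan. An entropy proof of Bregman's theorem. *J. Combin. Theory Ser. A* 77 (1997).
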